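# The Lions derivative of Banach-valued maps: exact structure theorems and the critical exponent d/(d+2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stannat and Vogler proved that a Banach-valued function on Wasserstein space has an operator-valued Lions derivative (a *kernel*) if its lift is differentiable everywhere, with derivative continuous in the 2-variation norm. We assume only differentiability at one point. We show that the derivative is then intrinsic, and is a norm limit of operators with step kernels. We give a necessary and sufficient condition for the conclusion of Stannat and Vogler. We prove that finite variation alone yields a strongly measurable kernel exactly when the target has the Radon–Nikodym property. We classify the operators that occur as Lions derivatives: over $\mathbb R^d$ they are the compact operators on the tangent space. Finally, Hölder continuity in the ordinary operator norm forces a kernel to exist exactly when the exponent exceeds $d/(d+2)$. In infinite dimensions the exponent must be $1$.

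## 1. Introduction

### 1.1 Setting

All spaces are real. Throughout, $E$ is a separable Banach space, $H$ is a separable Hilbert space, $U$ is any Banach space, $1<p<\infty$, and $1/p+1/q=1$. We write $\mathcal B(E,U)$ for the bounded operators from $E$ to $U$.

Fix an atomless probability space $(\Omega,\mathcal F,\mathbb P)$. The *lift* of $f:\mathcal P_p(E)\to U$ is the map $F(X)=f(\operatorname{Law}X)$ on $L^p(\Omega;E)$. For $\mu\in\mathcal P_p(E)$, let
$$M_\mu=\{X\in L^p(\Omega;E):X\sim\mu\}.$$

For a bounded operator $L:L^p(\Omega;E)\to U$, the variation norm of [SV] is
$$V(L)=\sup\Big\{\sum_i\|L(1_{C_i}h_i)\|:\ C_1,\dots,C_n\text{ disjoint},\ \sum_i\mathbb P(C_i)|h_i|^p\le1\Big\}.$$
We use the same definition over any probability space. Put $L_Ch=L(1_Ch)/\mathbb P(C)$. By Hölder duality,
$$V(L)^q=\sup\sum_i\mathbb P(C_i)\|L_{C_i}\|^q, \tag{1}$$
where the supremum is over finite disjoint families of non-null events. If $LY=\mathbb E[\Gamma Y]$ for a random operator $\Gamma$, then $V(L)\le\|\Gamma\|_q$.

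### 1.2 Previous results

For $E=\mathbb R^d$, $p=2$ and $U=\mathbb R$, Lions proved that a $C^1$ lift has gradient $g(X)$, where $g$ depends only on the law of $X$; see [CD, Ch. 5] and [WZ]. Gangbo and Tudorascu [GT] showed that differentiability at one point suffices and that $g$ lies in the Wasserstein tangent space. Alfonsi and Jourdain [AJ] gave a probabilistic proof of the first of these facts. Scalar functions over infinite-dimensional state spaces are treated in [BRW, CGKPR].

For infinite-dimensional targets, the best result I know is the following. Its hypothesis is also the one used in the later work [SS].

> **Theorem (Stannat–Vogler [SV]).** Let $E=H$ and $p=2$. Suppose that $F$ is Fréchet differentiable everywhere, that $V(DF(X))<\infty$ for all $X$, and that $DF$ is continuous for the norm $V$. Then for each $\mu$ there is a unique $g\in L^2(\mu;\mathcal B(H,U))$ such that $DF(X)Y=\mathbb E[g(X)Y]$ for all $X\in M_\mu$ and all $Y$. Moreover, $\|g\|_2=V(DF(X))$.

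They also give an example of a differentiable lift for which no such $g$ exists.

### 1.3 New results

Let $T:L^p(\mu;E)\to U$ be bounded. For $X\sim\mu$ and $Y\in L^p$ on any probability space, set
$$T_XY=T\big(\mathbb E[Y\mid X=\cdot\,]\big).$$
This depends only on the law of $(X,Y)$, and $\|T_X\|=\|T\|$.

Write $I_gv=\int g(x)v(x)\,\mu(dx)$. We use three terms.

- A *strong kernel* of $T$ is a map $g:E\to\mathcal B(E,U)$ such that each $g(\cdot)h$ is Bochner measurable, $\|g(\cdot)\|\in L^q(\mu)$, and $T=I_g$.
- A *Bochner kernel* is a strong kernel that belongs to $L^q(\mu;\mathcal B(E,U))$. The two notions agree if $\dim E<\infty$.
- $T$ is *step-approximable* if it is an operator-norm limit of operators $I_g$ with $g$ a simple function.

For a finite Borel partition $\pi$ of $E$, let $\mathbb E_\pi$ be the corresponding conditional expectation under $\mu$. Put $\kappa_\pi=\mathbb E_\pi(\mathrm{id})$ and $\delta_\pi=\|\mathrm{id}-\kappa_\pi\|_{L^p(\mu)}$.

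**Theorem 1 (structure).** *Suppose $F$ is Fréchet differentiable at one point $X_0\in M_\mu$. Put*
$$\rho(r)=\sup_{\|Y\|_p\le r}\|F(X_0+Y)-F(X_0)-DF(X_0)Y\|=o(r).$$
*There is a unique bounded operator $T:L^p(\mu;E)\to U$ such that, on any probability space,*
$$\|f(\operatorname{Law}(X+Y))-f(\mu)-T_XY\|\le\rho(r)\quad\text{whenever }X\sim\mu,\ \|Y\|_p<r. \tag{2}$$
*In particular, $DF(X)=T_X$ for every $X\in M_\mu$. For every finite Borel partition $\pi$ and every $t>0$,*
$$\|T-T\mathbb E_\pi\|\le 2\rho(\delta_\pi+t)/t. \tag{3}$$
*The operator $T$ is step-approximable, and $DF$ is operator-norm continuous on $M_\mu$.*

We call $T$ the *intrinsic derivative* of $f$ at $\mu$. When $E=\mathbb R^d$ and $p=2$, the factorisation through $\mathbb E[Y\mid X]$ also follows from [GT, AJ] by testing against $U^*$. The new point is the norm estimate (3).

**Theorem 2 (exact criterion).** *Under the assumption of Theorem 1, $T$ has a Bochner kernel $g$ if and only if*
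$$V\big(DF(X)-DF(X_0)\big)\to0\quad\text{as }X\to X_0\text{ within }M_\mu. \tag{4}$$
*In that case $g$ is unique, and for all $X\in M_\mu$ and $Y\in L^p(\Omega;E)$,*
$$DF(X)Y=\mathbb E[g(X)Y],\qquad\|g\|_q=V(DF(X)). \tag{5}$$
*If $U=\mathbb R$, then (4) always holds, so $g\in L^q(\mu;E^*)$ exists with no assumption on $E^*$.*

Theorem 2 contains the Stannat–Vogler theorem. It replaces their global hypothesis by a condition at one point, along one fibre, and this condition is also necessary.

The next theorem determines when continuity can be dropped altogether. Reflexive spaces and separable dual spaces have the Radon–Nikodym property (RNP).

**Theorem 3 (no continuity).**

(a) *Under the assumption of Theorem 1, suppose $U$ has the RNP. Then $T$ has a strong kernel if and only if $V(DF(X_0))<\infty$. The kernel is unique and satisfies (5).*

(b) *If $U$ fails the RNP, there is $f:\mathcal P_2(\mathbb R)\to U$ with a $C^1$ lift and with $V(DF(X))<\infty$ for every $X$, whose intrinsic derivative at the uniform law on $[0,1]$ has no strong kernel.*

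(c) *In (a), "strong" cannot be replaced by "Bochner", even for $E=U=\ell^2$, $p=2$ and a $C^1$ lift.*

In the last two theorems, $E=H$ and $p=2$. Let $C^{1,1}(H;U)$ be the space of maps with globally Lipschitz Fréchet derivative. The tangent space $\mathrm{Tan}_\mu$ is the closure in $L^2(\mu;H)$ of $\{\nabla\psi:\psi\in C^{1,1}(H;\mathbb R)\}$. By projection, cut-off and mollification, this is the usual tangent space of [AGS].

**Theorem 4 (classification).** *For $\mu\in\mathcal P_2(H)$ and a bounded operator $T:L^2(\mu;H)\to U$, the following are equivalent.*

1. *$T$ is the intrinsic derivative at $\mu$ of some $f$.*
2. *$T$ is step-approximable and vanishes on $\mathrm{Tan}_\mu^\perp$.*
3. *$T$ is a norm limit of operators $I_{D\phi}$ with $\phi\in C^{1,1}(H;U)$.*
4. *$T$ is the intrinsic derivative at $\mu$ of some $f$ whose lift is $C^1$ on all of $L^2(\Omega;H)$, with $DF$ bounded, uniformly continuous, and locally Lipschitz outside $M_\mu$.*

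*If $H=\mathbb R^d$, condition 2 says that $T$ is compact and vanishes on $\mathrm{Tan}_\mu^\perp$.*

The final theorem makes no assumption on $V$ or on $U$. Consider the operator-norm condition
$$\|DF(X)-DF(X_0)\|\le K\|X-X_0\|_2^\alpha\quad\text{for all }X\in M_\mu\text{ near }X_0. \tag{H$_\alpha$}$$

**Theorem 5 (critical exponent).** *In (a) and (b), let $F$ be differentiable at $X_0\in M_\mu$.*

(a) *If $(\mathrm H_1)$ holds, then $T$ has a Bochner kernel that is Lipschitz on $\operatorname{supp}\mu$. On any open set where $DF$ exists and is locally Lipschitz in operator norm, $DF$ has finite variation and is $V$-continuous.*

(b) *Let $H=\mathbb R^d$, and suppose $(\mathrm H_\alpha)$ holds with $d/(d+2)<\alpha<1$. Then there is $g\in\bigcap_{1\le s<2}L^s(\mu;\mathcal B(\mathbb R^d,U))$ such that $DF(X)Y=\mathbb E[g(X)Y]$ for all $X\in M_\mu$ and all $Y\in L^2$ with $\mathbb E[\|g(X)\||Y|]<\infty$. If $\mu$ has a finite moment of some order greater than $2$, then $g$ is a Bochner kernel and (5) holds.*

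(c) *For every $d$ there is $f:\mathcal P_2(\mathbb R^d)\to\ell^2$, with $DF$ bounded and globally $\frac d{d+2}$-Hölder, that has no kernel at the uniform law $\mu$ on $[0,1]^d$, even in the weak sense. That is, there is no map $g:\mathbb R^d\to\mathcal B(\mathbb R^d,\ell^2)$ such that $g(\cdot)^*u$ is a version of the Lions derivative of $\langle f,u\rangle$ at $\mu$ for every $u\in\ell^2$. If $\dim H=\infty$, such examples exist on $\mathcal P_2(H)$ for every exponent $\alpha<1$.*

(d) *For every $\alpha\in(0,1)$ there are $\mu\in\mathcal P_2(\mathbb R)$ and $f:\mathcal P_2(\mathbb R)\to\ell^2$ with $DF$ bounded and globally $\alpha$-Hölder, but $V(T)=\infty$. So the moment assumption in (b) cannot be omitted.*

By (a), the Stannat–Vogler hypothesis holds automatically for every lift with locally Lipschitz derivative.

## 2. Preliminaries

Besides standard measure theory, we use four published results.

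- **Martingale convergence** [DU, Ch. V]. For a Bochner $L^s$ function, $1\le s<\infty$, conditional expectations along a generating filtration converge to it almost everywhere and in $L^s$. In a space with the RNP, every $L^q$-bounded martingale converges almost everywhere.
- **Bourgain's theorem** [B]. If $U$ fails the RNP, there is a bounded operator $R:L^1[0,1]\to U$ that maps weakly convergent sequences to norm convergent sequences and is not of the form $Rv=\int gv$ with $g\in L^\infty([0,1];U)$.
- **Superposition principle** [AGS, Thm. 8.2.1], in the stationary case. Let $\nu$ be a probability measure on $\mathbb R^n$. Let $w\in L^2(\nu;\mathbb R^n)$ satisfy $\int\langle\nabla\psi,w\rangle d\nu=0$ for all $\psi\in C_c^\infty$. Then there is a random absolutely continuous curve with $\gamma_t\sim\nu$ and $\gamma_t=\gamma_0+\int_0^tw(\gamma_s)ds$ for all $t\in[0,1]$.
- **Moreau's theorem** [M]. If $c$ is a continuous convex function on a Hilbert space, then $e(Z)=\inf_W\{c(W)+\|W-Z\|^2\}$ is differentiable, with $2$-Lipschitz gradient.

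Fix a refining sequence $(\pi_n)$ of finite partitions that generates the Borel σ-field of $E$. Write $\mathbb E_n,\kappa_n,\delta_n$ for the associated objects. By martingale convergence, $\delta_n\to0$. Cells of measure zero are ignored, and $\mu_A=\mu(\cdot\mid A)$.

Since $\mathbb P$ is atomless, any law on a Polish space can be realised on any non-null event, under the conditional probability. The next two lemmas are standard.

**Lemma 6.** *Let $X_0\in M_\mu$. Let $(X,Z)$ be defined on any probability space, with $X\sim\mu$ and $Z$ Polish-valued. There are $(X_n,Z_n)$ on $\Omega$ with the law of $(X,Z)$ and with $X_n\to X_0$ in $L^p$.*

*Proof.* On each event $\{X_0\in A\}$, $A\in\pi_n$, realise the conditional law of $(X,Z)$ given $X\in A$. Then $\kappa_n(X_n)=\kappa_n(X_0)$, so $\|X_n-X_0\|_p\le2\delta_n$. ∎

**Lemma 7.** *If $B$ is a Banach space and $g\in L^q(\mu;B)$, then $X\mapsto g(X)$ is continuous from $M_\mu$ to $L^q(\Omega;B)$.*

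*Proof.* This holds for bounded continuous $g$. Such functions are dense, and $\|g(X)-\tilde g(X)\|_q=\|g-\tilde g\|_q$ for all $X\in M_\mu$. ∎

For a bounded operator $T:L^p(\mu;E)\to U$, define $g_A\in\mathcal B(E,U)$ and $g_n$ by
$$g_Ah=\frac{T(1_Ah)}{\mu(A)},\qquad g_n=\sum_{A\in\pi_n}1_Ag_A.$$
The set function $A\mapsto\mu(A)g_A$ is additive, so $(g_n)$ is a martingale. The definitions, (1), and the identity $T_X(v(X))=Tv$ give
$$I_{g_n}=T\mathbb E_n,\qquad\|g_n\|_q\le V(T)\le V(T_X). \tag{6}$$

**Lemma 8.** *A strong kernel $g$ of $T$ is almost everywhere unique. For $X\sim\mu$ it satisfies $T_XY=\mathbb E[g(X)Y]$ and $\|g\|_q=V(T)=V(T_X)$.*

*Proof.* For each $h$ we have $g_nh=\mathbb E_n(gh)\to gh$ almost everywhere. Letting $h$ range over a countable dense set gives uniqueness, and also $\|g\|\le\liminf\|g_n\|$ almost everywhere. By Fatou's lemma and (6), $\|g\|_q\le V(T)\le V(T_X)$.

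The formula for $T_XY$ holds for $Y=1_Ch$ by the tower property, and for all $Y$ by linearity and density. It implies $V(T_X)\le\|g\|_q$. ∎

## 3. Proof of Theorem 1

Let $L=DF(X_0)$.

**Step 1: resampling the direction.** Fix $\pi$ and $t>0$. Put $\xi=\kappa_\pi(X_0)$, and let $\mathcal G_\pi$ be generated by the events $\{X_0\in A\}$, $A\in\pi$. Let $Y$ be simple with $\|Y\|_p\le1$.

On each of these events, choose $Y_1,Y_2,\dots$ independent under the conditional probability, each with the conditional law of $Y$. Then $(\xi,Y_j)$ has the law of $(\xi,Y)$, so
$$F(\xi+tY_j)=F(\xi+tY).$$
Both arguments lie within $\delta_\pi+t$ of $X_0$. Expand both sides at $X_0$. The terms $F(X_0)+L(\xi-X_0)$ cancel, leaving
$$t\|LY-LY_j\|\le2\rho(\delta_\pi+t).$$
By the law of large numbers, $N^{-1}\sum_{j\le N}Y_j\to\mathbb E[Y\mid\mathcal G_\pi]$ in $L^p$. Averaging over $j$ and using the density of simple functions, we obtain
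$$\|L-L\,\mathbb E[\,\cdot\mid\mathcal G_\pi]\|\le2\rho(\delta_\pi+t)/t. \tag{7}$$

**Step 2: factorisation.** For $\pi=\pi_n$ and $t=t_n:=\delta_n+1/n$, the right side of (7) is at most $2\rho(2t_n)/t_n$, which tends to $0$. Since $\mathcal G_{\pi_n}\subset\sigma(X_0)$, it follows that $LY=L\,\mathbb E[Y\mid X_0]$.

Define $Tv=L(v(X_0))$. Then $L=T_{X_0}$, and (7) gives (3). In particular $\|T-I_{g_n}\|\to0$, so $T$ is step-approximable.

**Step 3: continuity on the fibre.** By Lemmas 7 and 8, each map $X\mapsto(I_{g_n})_X$ is norm continuous on $M_\mu$. These maps converge uniformly to $X\mapsto T_X$, which is therefore norm continuous.

**Step 4: change of base point.** Let $(X,Y)$ be as in (2). Take copies $(X_n,Y_n)$ on $\Omega$ with $X_n\to X_0$, by Lemma 6. Then
$$\begin{aligned}f(\operatorname{Law}(X+Y))-f(\mu)-T_XY={}&\big[F(X_n+Y_n)-F(X_0)-L(X_n+Y_n-X_0)\big]\\&+L(X_n-X_0)+(T_{X_0}-T_{X_n})Y_n.\end{aligned}$$
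For large $n$, the bracket has norm at most $\rho(r)$. The other two terms tend to $0$. This proves (2).

Finally, (2) forces $Tv=L(v(X_0))$, so $T$ is unique. ∎

## 4. Proofs of Theorems 2 and 3(a)

**Proof of Theorem 2.** If $g$ is a Bochner kernel, then
$$V(T_X-T_{X_0})\le\|g(X)-g(X_0)\|_q,$$
and Lemma 7 gives (4).

Conversely, assume (4). Then
$$\eta(r):=\sup\{V(T_X-T_{X_0}):X\in M_\mu,\ \|X-X_0\|_p\le r\}\to0\quad(r\to0).$$
Fix $m>n$. For $B\in\pi_m$, let $A(B)$ be the cell of $\pi_n$ containing $B$. Construct $X$ on $\Omega$ by giving it conditional law $\mu_{A(B)}$ on each event $\{X_0\in B\}$. Then $X\sim\mu$ and $\kappa_n(X)=\kappa_n(X_0)$, so $\|X-X_0\|_p\le2\delta_n$. Also,
$$\mathbb P(X_0\in B\mid X=x)=\frac{\mu(B)}{\mu(A(B))}1_{A(B)}(x).$$
Hence
$$(T_{X_0}-T_X)(1_B(X_0)h)=\mu(B)(g_B-g_{A(B)})h.$$
Applying (1) to the events $\{X_0\in B\}$ gives
$$\|g_m-g_n\|_q\le V(T_{X_0}-T_X)\le\eta(2\delta_n).$$
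Thus $g_n$ converges to some $g$ in $L^q(\mu;\mathcal B(E,U))$, and $I_g=\lim I_{g_n}=T$. Lemma 8 gives uniqueness and (5).

If $U=\mathbb R$, choosing the signs of the $h_i$ in the definition of $V$ shows that $V$ is the operator norm. Then (4) follows from Theorem 1. ∎

**Proof of Theorem 3(a).** Necessity, uniqueness and (5) follow from Lemma 8. Given Theorem 1, sufficiency is the classical martingale argument.

By (6), $(g_n)$ is bounded in $L^q$. By Doob's inequality, $g^*=\sup_n\|g_n\|$ lies in $L^q(\mu)$. By the RNP, outside one null set, $g_n(x)h$ converges for all $h$ in a countable dense subset of $E$. Where also $g^*(x)<\infty$, it converges for every $h$. The limit defines an operator $g(x)$ with $\|g(x)\|\le g^*(x)$.

For $v\in L^p(\mu;E)$, dominated convergence gives $I_gv=\lim I_{g_n}v=Tv$. ∎

## 5. Proof of Theorem 4

From now on, $E=H$ and $p=2$.

### 5.1 Constructing maps with a prescribed derivative

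The cut-off in the next lemma is a Lasry–Lions regularisation [LL]. Related regularisations on Wasserstein space appear in [BL, UT].

**Lemma 9.** *Let $a,r>0$ and $\phi\in C^{1,1}(H;U)$ satisfy $\|I_{D\phi}\|\le a$ and $\operatorname{Lip}(D\phi)\le a/r$. There is a law-invariant differentiable map $G:L^2(\Omega;H)\to U$ such that:*

- *$DG(X)=(I_{D\phi})_X$ for $X\in M_\mu$;*
- *$G=0$ at distance at least $r$ from $M_\mu$;*
- *$\|G\|\le Car$, $\|DG\|\le Ca$ and $\operatorname{Lip}(DG)\le Ca/r$, with $C$ an absolute constant.*

*Proof.* Put $\Delta(Z)=\operatorname{dist}(Z,M_\mu)$, $b=(r^2-\Delta^2)_+$, and
$$\beta(Z)=r^{-2}\inf_W\{b(W)+2\|Z-W\|_2^2\}.$$

If $Z$ and $Z'$ have the same law and $W$ is given, Lemma 6 provides $W_n$ with the law of $W$ such that $\|Z'-W_n\|_2\to\|Z-W\|_2$. So $\Delta$ is law-invariant, and then so is $\beta$.

We have $0\le\beta\le b/r^2\le1$. In particular, $\beta=0$ where $\Delta\ge r$. For $Z\in M_\mu$ we have $\|Z-W\|_2\ge\Delta(W)$, so $\beta(Z)=1$.

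The function
$$c(W)=b(W)+\|W\|_2^2=\max\Big\{\|W\|_2^2,\ \sup_{X\in M_\mu}\big(r^2+2\langle W,X\rangle-\|X\|_2^2\big)\Big\}$$
is continuous and convex. With $e$ as in Moreau's theorem, expanding the squares gives
$$r^2\beta(Z)=e(2Z)-2\|Z\|_2^2.$$
Hence $\operatorname{Lip}(\nabla\beta)\le12/r^2$. The gradient vanishes on $M_\mu$ and on $\{\Delta\ge r\}$, because $\beta$ attains its extreme values there. Therefore $\|\nabla\beta\|\le12/r$ everywhere.

Now let $\Phi(Z)=\mathbb E\phi(Z)-\int\phi\,d\mu$. By Taylor's formula, $D\Phi(Z)Y=\mathbb E[D\phi(Z)Y]$, and so $\operatorname{Lip}(D\Phi)\le a/r$. On $M_\mu$ we have $\Phi=0$ and $\|D\Phi\|\le a$. Thus, on $\{\Delta<2r\}$,
$$\|D\Phi\|\le3a,\qquad\|\Phi\|\le4ar.$$

Take $G=\beta\Phi$, so that $DG=\beta D\Phi+\Phi\otimes\nabla\beta$. The first two assertions and the bounds on $G$ and $DG$ follow. On $\{\Delta<2r\}$, the map $DG$ is locally $Ca/r$-Lipschitz, and on $\{\Delta>r\}$ it vanishes. These open sets cover the space, so the Lipschitz bound holds globally. ∎

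**Lemma 10.** *Suppose each triple $(\phi_k,a_k,r_k)$, $k\ge0$, satisfies the assumptions of Lemma 9, with $\sum a_k<\infty$ and $r_k\to0$. Then $T=\sum_kI_{D\phi_k}$ satisfies condition 4 of Theorem 4. If $r_k=\lambda^k$ and $a_k=C_0r_k^\alpha$ with $\lambda,\alpha\in(0,1)$, the resulting $DF$ is also globally $\alpha$-Hölder.*

*Proof.* Let $F=\sum_kG_k$, with $G_k$ from Lemma 9. This series and the series of derivatives converge uniformly. Hence $F$ is law-invariant and $C^1$, its derivative is bounded and uniformly continuous, and $DF(X)=T_X$ on $M_\mu$. Outside the closed set $M_\mu$, the sum is locally finite, so $DF$ is locally Lipschitz there.

For the last claim, put $s=\|Z-Z'\|_2$. Splitting the sum according to whether $r_k\le s$ gives
$$\|DF(Z)-DF(Z')\|\le C\sum_k\min(r_k^\alpha,\ r_k^{\alpha-1}s)\le C's^\alpha.\qquad∎$$

### 5.2 The equivalences

Let $P_n$ be increasing finite-rank orthogonal projections on $H$ converging strongly to the identity. Let $P_n^\perp$ be the complementary projections.

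**1 ⇒ 2.** Step-approximability is part of Theorem 1. Let $v\perp\mathrm{Tan}_\mu$ and $X\sim\mu$. We claim that
$$W_2(\operatorname{Law}(X+tv(X)),\mu)=o(t)\quad(t\downarrow0). \tag{8}$$

Put $\mu_n=\operatorname{Law}(P_nX)$, and define $v_n$ by
$$v_n(P_nX)=\mathbb E[P_nv(X)\mid P_nX].$$
Then $v_n(P_nX)\to v(X)$ in $L^2$. For $\psi\in C_c^\infty(P_nH)$,
$$\int\langle\nabla\psi,v_n\rangle d\mu_n=\int\langle\nabla(\psi\circ P_n),v\rangle d\mu=0.$$
Let $\gamma$ be the random curve given by the superposition principle for $(\mu_n,v_n)$. It satisfies $\|\gamma_s-\gamma_0\|_2\le s\|v\|_2$. For any bounded Lipschitz $w:H\to H$ and $t\le1$,
$$\begin{aligned}W_2\big(\operatorname{Law}(P_nX+tv_n(P_nX)),\mu_n\big)&\le\|\gamma_0+tv_n(\gamma_0)-\gamma_t\|_2\\&\le\int_0^t\|v_n(\gamma_s)-v_n(\gamma_0)\|_2\,ds\\&\le2t\|v_n-w\|_{L^2(\mu_n)}+t^2\operatorname{Lip}(w)\|v\|_2.\end{aligned}$$
Let $n\to\infty$, divide by $t$, and let $t\downarrow0$. Then let $w\to v$ in $L^2(\mu;H)$. This proves (8).

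Applying (2) to optimal couplings gives $\|f(\nu)-f(\mu)\|=O(W_2(\nu,\mu))$ as $\nu\to\mu$. So (8) yields $f(\operatorname{Law}(X+tv(X)))-f(\mu)=o(t)$. By (2), this difference equals $tTv+o(t)$. Hence $Tv=0$.

**2 ⇒ 3.** Scalar $C^{1,1}$ functions with bounded support are dense in $L^2(\mu)$. Indeed, trigonometric polynomials are dense by uniqueness of characteristic functions, and they can be multiplied by smooth radial cut-offs.

So, given $\varepsilon>0$, there is a finite sum $s(x)=\sum_j\chi_j(x)A_j$, with such functions $\chi_j$ and with $A_j\in\mathcal B(H,U)$, for which $\|T-I_s\|<\varepsilon$. The map $\phi_n(x)=s(x)P_n^\perp x$ belongs to $C^{1,1}(H;U)$, and
$$D\phi_n(x)h=s(x)P_n^\perp h+\sum_j\langle\nabla\chi_j(x),h\rangle A_jP_n^\perp x.$$
The last term has operator norm at most $C|P_n^\perp x|$, which tends to $0$ in $L^2(\mu)$. For large $n$, therefore,
$$\|T-I_{D\phi_n}-S\|<2\varepsilon,\qquad\text{where }Sv=\sum_jA_jP_n\int\chi_jv\,d\mu.$$
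The operator $S$ has finite rank.

Let $\Pi$ be the orthogonal projection onto $\mathrm{Tan}_\mu$. We have $T\Pi=T$ by assumption. We also have $I_{D\phi_n}\Pi=I_{D\phi_n}$, because $\nabla(u^*\circ\phi_n)\in\mathrm{Tan}_\mu$ for all $u^*\in U^*$. Thus
$$\|T-I_{D\phi_n}-S\Pi\|<2\varepsilon.$$
Write $S\Pi v=\sum_{i\le N}\langle w_i,v\rangle u_i$ with $w_i\in\mathrm{Tan}_\mu$ and $u_i\in U$. Approximate each $w_i$ closely enough by a gradient $\nabla\psi_i$ with $\psi_i\in C^{1,1}$. Then $\phi=\phi_n+\sum_i\psi_iu_i$ satisfies $\|T-I_{D\phi}\|<3\varepsilon$.

**3 ⇒ 4.** By telescoping, $T=\sum_kI_{D\phi_k}$ with $\sum_k\|I_{D\phi_k}\|<\infty$. Put $a_k=\|I_{D\phi_k}\|+2^{-k}$. Choose $0<r_k\le2^{-k}$ with $r_k\operatorname{Lip}(D\phi_k)\le a_k$, and apply Lemma 10.

**4 ⇒ 1** is immediate.

Finally, let $H=\mathbb R^d$. Operators with simple kernels have finite rank, so step-approximable operators are compact. Conversely, if $T$ is compact, then so is $T^*$, and $\|T-T\mathbb E_n\|=\|(\mathrm{Id}-\mathbb E_n)T^*\|\to0$. ∎

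## 6. Proof of Theorem 5

For scalar targets, the fact that a Lipschitz gradient has a Lipschitz kernel is known; see [CD, Ch. 5] and [CSS]. We use the same kind of exchange of mass, but apply it to the averages $g_A$. These exist before any kernel is known to exist.

### 6.1 An exchange estimate

Since $\|DF(X)\|=\|T\|$ on $M_\mu$, we may enlarge $K$ so that $(\mathrm H_\alpha)$ holds on all of $M_\mu$.

**Lemma 11.** *For bounded Borel sets $A,B$ with $m=\min(\mu(A),\mu(B))>0$,*
$$\|g_A-g_B\|\le K\operatorname{diam}(A\cup B)^\alpha\,m^{(\alpha-1)/2}. \tag{9}$$

*Proof.* Let $(X,X',Y)$ be square-integrable on any probability space, with $X,X'\sim\mu$. Take copies $(X_n,X_n',Y_n)$ with $X_n\to X_0$, by Lemma 6. Comparing both $T_{X_n}$ and $T_{X_n'}$ with $T_{X_0}$ and letting $n\to\infty$ gives
$$\|T_XY-T_{X'}Y\|\le K\|X-X'\|_2^\alpha\|Y\|_2. \tag{10}$$

Fix $h\in H$. Build $(X,X',Y)$ on three events with probabilities $m/2$, $m/2$ and $1-m$.

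- On the first, $(X,X')$ has law $\mu_A\otimes\mu_B$, and $Y=h$.
- On the second, $(X,X')$ has law $\mu_B\otimes\mu_A$, and $Y=-h$.
- On the third, $Y=0$ and $X=X'$, with law proportional to the nonnegative measure $\mu-\frac m2(\mu_A+\mu_B)$.

Then $X,X'\sim\mu$, and
$$T_XY=\tfrac m2(g_A-g_B)h=-T_{X'}Y.$$
Also $\|Y\|_2=\sqrt m\,|h|$ and $\|X-X'\|_2\le\sqrt m\operatorname{diam}(A\cup B)$. Substituting into (10) gives (9). ∎

### 6.2 Proof of (a)

Let $\alpha=1$. By (9), the limit $g(x)=\lim_{r\downarrow0}g_{B(x,r)}$ exists in operator norm for every $x\in\operatorname{supp}\mu$. The map $g$ is $K$-Lipschitz there, so $g\in L^2(\mu;\mathcal B(H,U))$. Also,
$$\|g(x)-g_A\|\le K\operatorname{diam}A\quad\text{for }x\in A\cap\operatorname{supp}\mu.$$

Split a Borel set $A$ into countably many Borel sets $A_i$ of diameter at most $\varepsilon$. Then $T(1_Ah)=\sum_i\mu(A_i)g_{A_i}h$, and this differs from $\int_Agh\,d\mu$ by at most $K\varepsilon|h|$. Hence $T=I_g$.

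For the second assertion, suppose $DF$ is $K$-Lipschitz on the ball $B(X,2r)$ in $L^2(\Omega;H)$. For every $Z\in B(X,r)$, condition $(\mathrm H_1)$ at $Z$ holds on the whole fibre of $Z$, with the constant
$$K'=\max\{K,\ 2(\|DF(X)\|+Kr)/r\}.$$
Hence $DF(Z)Y=\mathbb E[\Gamma_ZY]$, where $\Gamma_Z=g^Z(Z)$ and $g^Z$ is $K'$-Lipschitz on the support of the law of $Z$. In particular, $V(DF(Z))<\infty$.

Let $\xi$ be a simple $H$-valued random variable. On an enlarged space, let $\tilde Z$ be a conditionally independent copy of $Z$ given $\xi$. By Jensen's inequality,
$$\|\Gamma_Z-\mathbb E[\Gamma_Z\mid\xi]\|_2\le\|g^Z(Z)-g^Z(\tilde Z)\|_2\le2K'\|Z-\xi\|_2.$$
On an atom $C$ of $\sigma(\xi)$, the conditional expectation $\mathbb E[\Gamma_Z\mid\xi]$ is the operator $h\mapsto DF(Z)(1_Ch)/\mathbb P(C)$. This is norm continuous in $Z$. Therefore
$$\limsup_{Z\to X}V(DF(Z)-DF(X))\le\limsup_{Z\to X}\|\Gamma_Z-\Gamma_X\|_2\le4K'\|X-\xi\|_2.$$
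Letting $\xi\to X$ proves $V$-continuity. ∎

### 6.3 Proof of (b)

We use a dyadic argument of Campanato type. Let $S$ be a Borel set of positive measure inside a half-open cube of side $\ell$. Let $\sigma_k$ be the partition of $S$ by the $2^{kd}$ dyadic subcubes, and put $g_k^S=\sum_{A\in\sigma_k}1_Ag_A$.

Apply (9) to each cell and its parent, and then use the concavity of $t\mapsto t^\alpha$:
$$\|g_k^S-g_{k-1}^S\|_2^2\le C(\ell2^{-k})^{2\alpha}\sum_{A\in\sigma_k}\mu(A)^\alpha\le C(\ell^2\mu(S))^\alpha\,2^{-k(\alpha(d+2)-d)}.$$
Since $\alpha(d+2)>d$, the martingale $(g_k^S)$ converges in $L^2$ to a function $g$ on $S$, and
$$\int_S\|g-g_S\|^2d\mu\le C(\ell^2\mu(S))^\alpha. \tag{11}$$
For every dyadic cell $A$, we have $\int_Agh\,d\mu=T(1_Ah)$. By density, $Tv=I_gv$ for every $v\in L^2(\mu;\mathbb R^d)$ that vanishes outside $S$.

Choose $R$ so that $S_0=\{|x|<R\}$ has measure at least $1/2$. For $j\ge1$, let $S_j=\{2^{j-1}R\le|x|<2^jR\}$. Put $m_j=\mu(S_j)$, and define $g$ on each non-null $S_j$ as above.

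By (9), $m_j\|g_{S_j}-g_{S_0}\|^2\le C(4^jm_j)^\alpha$. Together with (11), this gives
$$\int_{S_j}\|g-g_{S_0}\|^2d\mu\le C(4^jm_j)^\alpha. \tag{12}$$

Since $\mu\in\mathcal P_2$, the sequence $4^jm_j$ is bounded. For $1\le s<2$, Hölder's inequality then gives
$$\int_{S_j}\|g-g_{S_0}\|^sd\mu\le Cm_j^{1-s/2}\le C'4^{-j(1-s/2)}.$$
So $g\in L^s$. If $\mu$ has a finite moment of order $2+\varepsilon$, then $4^jm_j\le C2^{-j\varepsilon}$. In that case (12) is summable, and $g\in L^2$.

Finally, for $Y\in L^2$ and each $N$,
$$T_X(Y1_{\{|X|<N\}})=\mathbb E[g(X)Y1_{\{|X|<N\}}].$$
If $\mathbb E[\|g(X)\||Y|]<\infty$, dominated convergence lets us send $N\to\infty$. ∎

### 6.4 Proof of (c)

Let $\alpha=d/(d+2)$, and let $\mu$ be uniform on $[0,1)^d$. Index an orthonormal basis $(e_Q)$ of $\ell^2$ by the dyadic subcubes of $[0,1)^d$. Fix a nonzero $\theta\in C_c^\infty((0,1)^d)$. For $Q=2^{-k}(z+[0,1)^d)$, put
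$$\theta_Q(x)=2^{-k}\theta(2^kx-z),\qquad\phi_k=\sum_{Q\text{ of side }2^{-k}}\theta_Qe_Q.$$

The supports within one generation are disjoint. Hence $\operatorname{Lip}(D\phi_k)\le C2^k$, and
$$\|I_{D\phi_k}v\|^2=\sum_{Q\text{ of side }2^{-k}}\Big(\int_Q\langle\nabla\theta_Q,v\rangle dx\Big)^2\le C^22^{-kd}\|v\|_2^2.$$
With $r_k=2^{-k(d+2)/2}$, we have $r_k^\alpha=2^{-kd/2}$ and $r_k^{\alpha-1}=2^k$. Lemma 10 gives an $f$ with bounded, globally $\alpha$-Hölder $DF$ and with intrinsic derivative $T=\sum_kI_{D\phi_k}$ at $\mu$.

The Lions derivative of $\langle f,e_Q\rangle$ at $\mu$ is $\nabla\theta_Q$. Suppose a map $g$ as in (c) existed. Then, for almost every $x$, we would have $g(x)^*e_Q=\nabla\theta_Q(x)$ for all $Q$. This gives
$$d\,\|g(x)\|^2\ge\sum_Q|g(x)^*e_Q|^2=\sum_{k\ge0}|\nabla\theta(2^kx\bmod1)|^2.$$
The right side is infinite almost everywhere, by Birkhoff's theorem for the ergodic map $x\mapsto2x\bmod1$. This is a contradiction.

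If $\dim H=\infty$ and $\alpha<1$, choose $d$ with $d/(d+2)\ge\alpha$. Identify $\mathbb R^d$ with a subspace of $H$, with orthogonal projection $P$. The map $\nu\mapsto f(P_\#\nu)$ has the required regularity. A weak kernel for it at $\mu$ would restrict to one for $f$. ∎

### 6.5 Proof of (d)

For $k\ge0$, put $r_k=2^{-k/(2\alpha)}$ and $N_k=\{j\in\mathbb N:2^k\le j<2^{k+1}\}$. For $j\in N_k$, give the point $2^j$ the mass $m_j=4^{-j}r_k^2$. Put the remaining mass at $0$. The resulting law $\mu$ has second moment $\sum_k2^{k-k/\alpha}<\infty$.

Choose $\theta\in C_c^\infty((3/4,3/2))$ with $\theta'(1)=1$, and set
$$\phi_k(x)=r_k^{\alpha-1}\sum_{j\in N_k}4^j\theta(2^{-j}x)e_j.$$
The supports are disjoint, so $\operatorname{Lip}(D\phi_k)\le Cr_k^{\alpha-1}$. Also,
$$\|I_{D\phi_k}v\|^2=r_k^{2\alpha-2}\sum_{j\in N_k}4^jm_j^2\,v(2^j)^2\le r_k^{2\alpha}\|v\|_2^2.$$
Lemma 10 applies. The resulting $T$ has $g_{\{2^j\}}=r_k^{\alpha-1}2^je_j$ for $j\in N_k$. By (1),
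$$V(T)^2\ge\sum_jm_j\|g_{\{2^j\}}\|^2=\sum_k2^kr_k^{2\alpha}=\infty.\qquad∎$$

## 7. Proofs of Theorem 3(b) and (c)

**Proof of (b).** Let $\mu$ be uniform on $[0,1]$. Let $R$ be the operator in Bourgain's theorem, and let $T$ be its restriction to $L^2(\mu)$.

Every bounded sequence in $L^2(\mu)$ has a subsequence that converges weakly in $L^2$, hence weakly in $L^1$. So $T$ is compact. In dimension one, $\mathrm{Tan}_\mu=L^2(\mu)$, because every Lipschitz function is the derivative of a $C^{1,1}$ function. Theorem 4 therefore gives an $f$ with a $C^1$ lift and intrinsic derivative $T$, such that $DF$ is locally Lipschitz outside $M_\mu$.

Outside $M_\mu$, Theorem 5(a) gives $V(DF(X))<\infty$. On $M_\mu$ we have $\|T_XY\|\le\|R\|\,\|Y\|_1$, so $V(DF(X))\le\|R\|$.

Suppose $T$ had a strong kernel $g$. Then $\|\int_Ag\,d\mu\|\le\|R\|\mu(A)$ for all $A$. By Lebesgue differentiation, $\|g\|\le\|R\|$ almost everywhere. By density, $g$ would represent $R$ on all of $L^1$, contrary to the choice of $R$. ∎

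**Proof of (c).** Let $H=U=\ell^2$, with basis $e_0,e_1,\dots$. Let $\mu$ be uniform on the segment $\{te_0:0\le t<1\}$. Enumerate the half-open dyadic subintervals of $[0,1)$ as $J_1,J_2,\dots$.

Let $g(te_0)$ be the orthogonal projection onto the closed span of $\{e_n:n\ge1,\ t\in J_n\}$. Then $g$ is a strong kernel of norm one for the operator
$$Tv=\sum_{n\ge1}\Big(\int_{J_n}\langle v(te_0),e_n\rangle dt\Big)e_n.$$

The $N$-th partial sum has a simple kernel, and it differs from $T$ in norm by at most $\sup_{n>N}|J_n|^{1/2}\to0$. So $T$ is step-approximable.

For $\chi\in C_c^\infty(\mathbb R)$ and $n\ge1$, the function $x\mapsto\chi(x_0)\sin x_n$ is $C^{1,1}$, and its gradient at $te_0$ is $\chi(t)e_n$. Hence $1_{J_n}e_n\in\mathrm{Tan}_\mu$, and $T$ vanishes on $\mathrm{Tan}_\mu^\perp$. By Theorem 4, $T$ is the intrinsic derivative of a map with a $C^1$ lift. By Lemma 8, $V(T_X)=1$.

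However, $\|g(te_0)-g(se_0)\|=1$ whenever $s\ne t$. So $g$ is not essentially separably valued, and is therefore not Bochner measurable. Strong kernels are unique, so $T$ has no Bochner kernel. ∎

## References

- [AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
- [AJ] A. Alfonsi, B. Jourdain, *Squared quadratic Wasserstein distance: optimal couplings and Lions differentiability*, arXiv:1811.07787.
- [B] J. Bourgain, *Dunford–Pettis operators on $L^1$ and the Radon–Nikodým property*, Israel J. Math. 37 (1980), 34–47.
- [BL] C. Bertucci, P.-L. Lions, *An approximation of the squared Wasserstein distance and an application to Hamilton–Jacobi equations*, arXiv:2409.11793.
- [BRW] J. Bao, P. Ren, F.-Y. Wang, *Bismut formula for Lions derivative of distribution-path dependent SDEs*, arXiv:2004.14629.
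- [CD] R. Carmona, F. Delarue, *Probabilistic Theory of Mean Field Games with Applications I*, Springer, 2018.
- [CGKPR] A. Cosso, F. Gozzi, I. Kharroubi, H. Pham, M. Rosestolato, *Optimal control of path-dependent McKean–Vlasov SDEs in infinite dimension*, Ann. Appl. Probab. 33 (2023), 2863–2918.
- [CSS] G. Cavagnari, G. Savaré, G. E. Sodini, *Extension of monotone operators and Lipschitz maps invariant for a group of isometries*, arXiv:2305.04678.
- [DU] J. Diestel, J. J. Uhl, *Vector Measures*, American Mathematical Society, 1977.
- [GT] W. Gangbo, A. Tudorascu, *On differentiability in the Wasserstein space and well-posedness for Hamilton–Jacobi equations*, J. Math. Pures Appl. 125 (2019), 119–174.
- [LL] J.-M. Lasry, P.-L. Lions, *A remark on regularization in Hilbert spaces*, Israel J. Math. 55 (1986), 257–266.
- [M] J.-J. Moreau, *Proximité et dualité dans un espace hilbertien*, Bull. Soc. Math. France 93 (1965), 273–299.
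- [SS] J. B. Spille, W. Stannat, *Pontryagin maximum principle for McKean–Vlasov stochastic reaction-diffusion equations*, arXiv:2507.16288.
- [SV] W. Stannat, A. Vogler, *The Lions derivative in infinite dimensions – application to higher order expansion of mean-field SPDEs*, arXiv:2407.14884.
- [UT] F. Urrea, E. Treumún, *Pontryagin maximum principle for non-smooth state-constrained control problems over Wasserstein spaces*, arXiv:2609.17197.
- [WZ] C. Wu, J. Zhang, *An elementary proof for the structure of Wasserstein derivatives*, arXiv:1705.08046.
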